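\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Mat}{\mathbf{M}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\dih}{\mathbf{D}}
\newcommand{\cyc}{\mathbf{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Fuchs' problem for polycyclic groups is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The noncommutative form of Fuchs' problem asks which groups are the group of units of a ring. It has been answered for a number of special families. We prove that it has no effective answer in general. To every system of polynomial equations with integer coefficients we attach supersolvable groups $G(k)$, for $k=\Z$ and $k=\F_p$, such that $G(k)$ is the group of units of a ring if and only if the system has a solution in $k$. It follows that Fuchs' problem is undecidable for polycyclic groups, and that it is NP-hard for finite $2$-groups of class $3$ and exponent $4$ given by power-commutator presentations. It is also undecidable whether a finitely generated nilpotent group of class $3$ is the adjoint group of a nilpotent ring.
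\end{abstract}

\maketitle
\thispagestyle{empty}

\tableofcontents

\section{Introduction}\label{sec:intro}

Problem 72 of Fuchs' book \cite{Fuc} asks for a description of the unit groups of commutative rings, and his name is now attached to the same question for arbitrary rings. A group is {\bf realizable} if it is isomorphic to the unit group $R^\times$ of a ring $R$. The realizable groups are known among the finite cyclic groups \cite{PS}, the groups of odd order \cite{Dit}, the alternating, symmetric and finite simple groups \cite{DOa,DOb}, and, by work of Chebolu and Lockridge, the dihedral groups \cite{CL17}. There are partial results for finitely generated abelian groups \cite{DS}, for linear groups \cite{LT}, and for finite $2$-groups \cite{CL19,SW}. In particular, Swartz and Werner \cite{SW} prove that every finite $2$-group of exponent $4$ and class at most $2$ is realizable in characteristic $2$, and they give a sufficient condition in class $3$. A related question asks which groups are {\bf adjoint groups}, by which we mean groups $1+J$ with $J$ a nilpotent ring \cite{Kru}. Ault and Watters \cite{AW} show that all finitely generated nilpotent groups of class $2$ are of this form.

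One would like to replace these case by case results with a criterion that can be tested on a given group. We show that there is no such criterion, even for groups very close to those just listed: Fuchs' problem contains the problem of solving an arbitrary system of polynomial equations.

\begin{thm}\label{main}
To every finite system $X$ of polynomial equations with integer coefficients one can attach, for $k=\Z$ and for $k=\F_p$ with $p$ any prime, a metabelian nilpotent group $N(k)$ of class $3$ and a supersolvable group
\[G(k)=k^\times\times\bigl(N(k)\rtimes k^\times\bigr)\]
such that the following statements are equivalent.
\begin{enumerate}
\item The system $X$ has a solution in $k$.\label{m-sol}
\item The group $G(k)$ is realizable.\label{m-real}
\item The group $G(k)$ is the unit group of a $k$-algebra that is free of finite rank over $k$.\label{m-alg}
\item The group $N(k)$ is an adjoint group.\label{m-adj}
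\end{enumerate}
For each fixed $k$, polycyclic presentations of $N(k)$ and $G(k)$ can be computed from $X$ in polynomial time. The groups have the following form.

\begin{center}
\begin{tabular}{|l|l|l|}
\hline
$k$ & $N(k)$ & index of $N(k)$ in $G(k)$\\ \hline
$\F_2$ & a finite $2$-group of exponent $4$ & $1$\\ \hline
$\F_p$, $p$ odd & a finite $p$-group & $(p-1)^2$\\ \hline
$\Z$ & finitely generated and torsion-free & $4$\\ \hline
\end{tabular}
\end{center}
\end{thm}

\noindent The groups $N(k)$ and $G(k)$ are defined in \S\ref{sec:diagrams}, from a combinatorial object that we call a diagram and that does not depend on $k$. No restriction is placed on the size or the characteristic of the rings in (\ref{m-real}) and (\ref{m-adj}). Rings are associative, and they have an identity unless they are nilpotent. We write $\F_q$ for the field with $q$ elements, $\Mat_n(k)$ for the ring of $n\times n$ matrices over $k$, and $\cyc_n$ and $\dih_n$ for the cyclic and dihedral groups of order $n$.

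\begin{proof}
Proposition \ref{normalform} replaces $X$ by a quadratic system $Y$, and Proposition \ref{encode} turns $Y$ into a diagram. Let $N(k)$ and $G(k)$ be the groups of this diagram. Their structure and their presentations are described in Proposition \ref{groupfacts} and the paragraph after it. If (\ref{m-sol}) holds, then the diagram has a splitting over $k$, and Proposition \ref{construct} gives (\ref{m-alg}) and (\ref{m-adj}). Clearly (\ref{m-alg}) implies (\ref{m-real}).

Suppose that (\ref{m-real}) or (\ref{m-adj}) holds. Using Proposition \ref{reduction} in the first case, we find that $N(k')$ is an adjoint group, where either $k'=k$, or $k=\Z$ and $k'=\Z[1/2]$. By Proposition \ref{necessity}, the diagram has a weak splitting over $k'$. Hence $Y$ has a solution in $k'$ by Proposition \ref{encode}, and $X$ has a solution in $k$ by Proposition \ref{normalform}.
\end{proof}

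\begin{thm}\label{consequences}\leavevmode
\begin{enumerate}
\item No algorithm decides, from a finite presentation of a supersolvable group, whether the group is realizable. This remains true for groups of a suitable fixed Hirsch length that have a torsion-free nilpotent subgroup of class $3$ and index $4$.\label{c-undec}
\item For the same groups, no algorithm decides whether the group is the automorphism group of an abelian group.\label{c-aut}
\item No algorithm decides whether a finitely generated torsion-free nilpotent group of class $3$ is an adjoint group.\label{c-adj}
\item For finite $2$-groups of class $3$ and exponent $4$, given by consistent power-commutator presentations, realizability is NP-hard and realizability in characteristic $2$ is NP-complete.\label{c-np}
\end{enumerate}
\end{thm}

\begin{proof}
By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Mat}, there is an integer polynomial $f(t_1,\dots,t_m)$ such that no algorithm decides for which $a\in\Z$ the system $f=0$, $t_1=a$ has an integer solution. Apply Theorem \ref{main} to these systems. The size of $Y$, and hence the Hirsch length of $G(\Z)$, does not depend on $a$. This proves (\ref{c-undec}) and (\ref{c-adj}). The automorphism group of an abelian group is realizable, and every ring that is free of finite rank over $\Z$ is the endomorphism ring of an abelian group \cite{Cor}. So (\ref{c-aut}) follows as well.

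A clause with three literals is a cubic equation over $\F_2$, so the case $k=\F_2$ of Theorem \ref{main} reduces 3-SAT to both problems in (\ref{c-np}). It remains to put the second problem in NP. Let $H$ be a group of order $2^n$. Since $\F_2[H]$ is local, $H$ is realizable in characteristic $2$ exactly when $H\cong1+J$ for a nilpotent $\F_2$-algebra $J$ of dimension $n$. A certificate consists of the multiplication table of $J$ in a basis $b_1,\dots,b_n$ adapted to the powers of $J$, the images in $1+J$ of the generators of $H$, and normal words that map to the generators $1+b_i$ of $1+J$. One checks in polynomial time that these data define a nilpotent algebra and a surjective homomorphism $H\to1+J$, which is then an isomorphism.
\end{proof}

The isomorphism problem for polycyclic groups is solvable \cite{Seg}, so the undecidability in (\ref{c-undec}) does not come from any difficulty in recognizing the group behind a presentation. By the results of \cite{AW} and \cite{SW} quoted above, class $3$ is the least possible in (\ref{c-adj}) and (\ref{c-np}). Theorem \ref{main} also shows that the answer for a family of finite groups can depend on the prime in a complicated way. For example, if $X$ is $t^3=2$, then $G(\F_p)$ is realizable exactly when $2$ is a cube modulo $p$. All of our groups are nonabelian, and we make no claim about Fuchs' original question for commutative rings.

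Several ingredients come from earlier work. Our rings are square-zero extensions, as are the examples in \cite[\S4]{CL17}. Passing from a centralizer in the group to a subring is the method of \cite[\S2]{CL19}. The units in Proposition \ref{charzero} are modeled on the bicyclic units of group rings, and the equation that removes denominators in Proposition \ref{normalform} goes back to Julia Robinson \cite{Rob}. Hilbert's tenth problem was applied to a different decision problem for nilpotent groups by Roman'kov \cite{Rom}.

\section{Preliminaries}\label{sec:prelim}

We write $[a,b]=ab-ba$ in a ring and $(g,h)=ghg^{-1}h^{-1}$ in a group. The derived subgroup and the center of a group $H$ are $H'$ and $Z(H)$. For a nilpotent ring $J$, the group $1+J$ is formed in the ring $\Z\oplus J$ obtained by adjoining an identity. The facts in this section are standard.

\begin{prop}\label{nilfacts}
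Let $J$ be a nilpotent ring.
\begin{enumerate}
\item The map $1+a\mapsto a$ induces isomorphisms $(1+J^i)/(1+J^{i+1})\cong J^i/J^{i+1}$. If $a\in J^i$ and $b\in J^j$, then $(1+a,1+b)\equiv1+[a,b]$ modulo $J^{i+j+1}$.\label{n-gr}
\item If $S$ is a subring of $J$ with $S+J^2=J$, then $S=J$.\label{n-gen}
\item If the additive group of $J$ is a $p$-group, then so is $1+J$. If $T$ is the additive torsion subgroup of $J$, then $1+T$ is the torsion subgroup of $1+J$.\label{n-tors}
\end{enumerate}
\end{prop}

\begin{proof}
Statement (\ref{n-gr}) follows from the identities $(1+a)(1+b)=1+a+b+ab$ and $(1+a,1+b)=1+[a,b](1+a)^{-1}(1+b)^{-1}$. In (\ref{n-gen}) we have $J^i\subseteq S+J^{i+1}$ for all $i$. The first assertion of (\ref{n-tors}) follows from (\ref{n-gr}), as does the fact that $1+T$ is a torsion group. Finally, if $(1+a)^n=1$ with $n>0$, then $a(n+c)=0$ for some $c\in J$, so $a$ vanishes in $J\otimes\Q$.
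\end{proof}

We say that a torsion-free nilpotent group $K$ is a {\bf $2$-hull} of a subgroup $H$ if every element of $K$ is a square in $K$ and has its $2^j$th power in $H$ for some $j$.

\begin{prop}\label{hull}
Any two $2$-hulls of a group $H$ are isomorphic. If $J$ is a nilpotent ring with torsion-free additive group, then $1+J[1/2]$ is a $2$-hull of $1+J$.
\end{prop}

\begin{proof}
By Mal'cev's theorem \cite[\S17.3]{KM}, $H$ embeds in a torsion-free divisible nilpotent group $H^*$ in which every element has a positive power in $H$, and $H^*$ is unique up to isomorphism over $H$. If $K$ is a $2$-hull of $H$, we may therefore identify $K^*$ with $H^*$. Roots in $H^*$ are unique, so $K$ is the set of all elements of $H^*$ with a $2^j$th power in $H$. The second statement follows from the binomial series: the numbers $\binom{1/2}{i}$ lie in $\Z[1/2]$, and for fixed $i\geq1$ the numbers $\binom{2^j}{i}$ tend $2$-adically to zero.
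\end{proof}

The last proposition of this section extends the reductions in \cite[\S2]{CL17} to polycyclic groups.

\begin{prop}\label{noetherian}
A realizable polycyclic group $G$ is the unit group of a left and right Noetherian ring $R$ that is generated by $G$. This ring has finitely many minimal prime ideals, their intersection $I$ is nilpotent, and $(R/I)^\times\cong G/(1+I)$.
\end{prop}

\begin{proof}
In any ring, the subring generated by the units has the same unit group. We may thus take $R$ to be a quotient of $\Z[G]$, which is Noetherian on both sides by a theorem of Hall \cite{Hal}. The statements on minimal primes hold in every Noetherian ring \cite[Chapter 3]{GW}, and units lift modulo a nilpotent ideal.
\end{proof}

We will also use Levitzki's theorem that a nil one-sided ideal of a Noetherian ring is nilpotent, and the fact that idempotents lift modulo a nilpotent ideal (see \cite[10.30, 21.28]{Lam}).

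\section{Groups and rings from diagrams}\label{sec:diagrams}

From now on, $k$ is one of the rings $\F_p$, $\Z$ and $\Z[1/2]$. Every additive map between $k$-modules is then $k$-linear. For a free abelian group $P$ of finite rank, we put $P(k)=P\otimes k$ and regard $\Hom(P,k)$ as the $k$-dual of $P(k)$.

A {\bf diagram} consists of a finite simple graph with nonempty vertex set $V$, a free abelian group $L$ of finite rank, and nonzero direct summands $P_v$ and $Q_{vw}=Q_{wv}$ of $L$, one for each vertex $v$ and one for each edge $vw$, such that $Q_{vw}\subseteq P_v\cap P_w$. We call these summands the labels. The diagram is {\bf rigid} if the following conditions hold.
\begin{itemize}
\item[(R1)] Each $P_v$ is the sum of the labels $Q_{vw}$ of the edges at $v$.
\item[(R2)] The group $L$ is the sum of those $P_v$ that have rank one.
\item[(R3)] For each vertex $v$ there are a neighbor $w$ and a homomorphism $P_w\to\Z$ that is surjective on $Q_{vw}$ and vanishes on the labels of all other edges at $w$.
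\end{itemize}

Consider a family of endomorphisms $\pi_v$ of the modules $P_v(k)\subseteq L(k)$ such that
\begin{equation}\label{edge}
\pi_v(q)+\pi_w(q)=q\qquad\text{for every edge $vw$ and every $q\in Q_{vw}(k)$.}
\end{equation}
The family is a {\bf splitting} over $k$ if every $\pi_v$ is idempotent. It is a {\bf weak splitting} if $\pi_v^2(q)=\pi_v(q)$ whenever $q\in Q_{vw}(k)\cap Q_{vw'}(k)$ for two distinct neighbors $w,w'$ of $v$.

We now define the groups of a diagram. Let $M=M_0\oplus M_1\oplus M_2$, where
\[M_0=\Hom(L,k),\qquad M_1=\bigoplus_{v\in V}\Hom(P_v,k),\qquad M_2=\bigoplus_{\text{edges }vw}\Hom(Q_{vw},k).\]
For each vertex $v$, define an endomorphism $d_v$ of $M$ as follows. For $y\in M_0$, the element $d_vy\in M_1$ has $v$-component $y|_{P_v}$ and no other nonzero component. For $u=(u_w)\in M_1$, the element $d_vu\in M_2$ has $vw$-component $u_w|_{Q_{vw}}$ for each neighbor $w$ of $v$, and its components at edges not containing $v$ are zero. Finally, $d_vM_2=0$. If $y\in M_0$, then $d_wd_vy$ is $y|_{Q_{vw}}$ when $vw$ is an edge and is zero otherwise. So the $d_v$ commute and have square zero, and the additive group $k^V$ acts on $M$ by
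\[\rho(x)=\prod_{v\in V}(1+x_vd_v),\qquad x=(x_v)\in k^V.\]
Put
\[N=N(k)=M\rtimes k^V.\]
If $\xi_v$ denotes the $v$th basis vector of $k^V$, then the commutator of $\xi_v$ with $m\in M$ is $d_vm$. For example, a single edge with all labels equal to $L=\Z$ gives the group of unitriangular $4\times4$ matrices.

Let $c\in k^\times$ act on $k^V$, $M_0$, $M_1$ and $M_2$ as multiplication by $c$, $c^{-1}$, $1$ and $c$, respectively. The action on $M$ conjugates $d_v$ to $cd_v$, so we obtain an action of $k^\times$ on $N$. Put
\[G=G(k)=F\times(N\rtimes k^\times),\]
where $F$ is a second copy of $k^\times$.

\begin{prop}\label{groupfacts}
The groups of a rigid diagram have the following properties.
\begin{enumerate}
\item The common kernel of the operators $d_v$ is $M_2$.\label{g-ker}
\item We have $N'=(N,M)=M_1\oplus M_2$ and $(N,N')=Z(N)=M_2\neq0$.\label{g-series}
\item The group $N$ lies in the subgroup generated by the elements of order $2$ in $G$.\label{g-inv}
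\item An element of $G$ outside $F\times N$ acts on $N/M=k^V$ as a scalar other than $1$. In particular, the centralizer of $N$ in $G$ is $F\times M_2$.\label{g-cent}
\item The group $N(\Z[1/2])$ is a $2$-hull of $N(\Z)$.\label{g-hull}
\end{enumerate}
\end{prop}

\begin{proof}
The common kernel is a graded submodule of $M$. It meets $M_0$ trivially by (R2) and $M_1$ trivially by (R1), which proves (\ref{g-ker}). Restriction to a direct summand is surjective, so $\sum_vd_vM_0=M_1$ and $\sum_vd_vM_1=M_2$. This gives the commutator subgroups in (\ref{g-series}). The action $\rho$ is faithful, since the $v$-component of $\rho(x)y$ is $x_vy|_{P_v}$ for $y\in M_0$. Hence $Z(N)\subseteq M$, and $Z(N)=M_2$ by (\ref{g-ker}).

We also see that $N$ is generated by $k^V$ and $M_0$. If $k=\F_2$, these subgroups have exponent $2$. Otherwise, let $s$ be the element $-1$ of the acting group $k^\times$. It inverts each $g\in k^V\cup M_0$, so $g=(gs)s$ is a product of two elements of order $2$. This proves (\ref{g-inv}), and (\ref{g-cent}) is immediate from the definition.

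For (\ref{g-hull}), take $m\in M$ and $x\in k^V$. The $n$th power of their product has component $nx$ in $k^V$ and component
\[\Bigl(n+\tbinom n2(\rho(x)-1)+\tbinom n3(\rho(x)-1)^2\Bigr)m\]
in $M$. When $k=\Z[1/2]$, the operator in parentheses is injective for $n>0$ and bijective for $n=2$, and it tends $2$-adically to zero as $n$ runs through the powers of $2$.
\end{proof}

Suppose that the diagram is rigid and that $k=\Z$ or $\F_p$. Then $G/N$ is a finite abelian group, and $G$ acts by scalars on the factors of the series $1\leq M_2\leq N'\leq M\leq N$. So $G$ is supersolvable. Polycyclic presentations of $N$ and $G$ can be read off from the matrices of the $d_v$. The group $N(\F_2)=G(\F_2)$ is a nonabelian extension of one elementary abelian $2$-group by another, so it has exponent $4$.

The next proposition supplies all the rings that we need.

\begin{prop}\label{construct}
If a diagram has a splitting over $k$, then there is a $k$-algebra $R$, free of finite rank over $k$, with a nilpotent ideal $J$ such that $R^\times\cong G(k)$ and $1+J\cong N(k)$.
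\end{prop}

\begin{proof}
Define an idempotent endomorphism $\eps$ of $M_1$ by $(\eps u)_v=u_v\circ\pi_v$. For $y\in M_0$, the element $d_w\eps d_vy$ is the restriction of $y\circ\pi_v$ to $Q_{vw}$ when $vw$ is an edge, and it is zero otherwise. So on $M_0$ we have $d_v\eps d_v=0$ and, by (\ref{edge}),
\begin{equation}\label{key}
d_w\eps d_v+d_v\eps d_w=d_vd_w\qquad\text{for all $v,w\in V$.}
\end{equation}
Let $J$ be the $k$-module $k^V\oplus M$. For $y\in M_0$ and $u\in M_1$, set
\[\xi_vy=\eps d_vy,\qquad y\xi_v=-(1-\eps)d_vy,\qquad \xi_vu=d_v(1-\eps)u,\qquad u\xi_v=-d_v\eps u,\]
and let all other products between the summands $k^V,M_0,M_1,M_2$ be zero. A product of three elements of these summands vanishes in both bracketings unless two of them lie in $k^V$ and one lies in $M_0$. In the remaining cases we compute
\begin{align*}
\xi_v(\xi_wy)&=d_v(1-\eps)\eps d_wy=0=(\xi_v\xi_w)y,\\
(y\xi_v)\xi_w&=d_w\eps(1-\eps)d_vy=0=y(\xi_v\xi_w),\\
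(\xi_vy)\xi_w&=-d_w\eps d_vy=-d_v(1-\eps)d_wy=\xi_v(y\xi_w),
\end{align*}
using (\ref{key}) in the last line. Thus $J$ is an associative algebra with $J^4=0$.

Both the ideal $M$ and the subalgebra $k^V$ have zero multiplication, and $1+J=(1+M)\rtimes(1+k^V)$. For $m\in M$ we have $[\xi_v,m]=d_vm$, and $\xi_vm\xi_v=0$ because $d_v\eps d_v=0$. Hence
\[(1+t\xi_v)m(1-t\xi_v)=(1+td_v)m\qquad(t\in k),\]
and so $1+J\cong N$.

Now put $J_{11}=\eps M_1$, $J_{22}=(1-\eps)M_1$, $J_{12}=k^V\oplus M_2$ and $J_{21}=M_0$. The multiplication rules show that $J_{ij}J_{jl}\subseteq J_{il}$, and that $J_{ij}J_{j'l}=0$ for $j\neq j'$. We may therefore form the algebra $R=ke_1\oplus ke_2\oplus J$, in which $e_1,e_2$ are orthogonal idempotents with sum $1$ and $e_iJe_j=J_{ij}$. Its unit group is the semidirect product of $1+J$ and $k^\times e_1+k^\times e_2$. The scalars are central, and conjugation by $ce_1+e_2$ multiplies $J_{12}$ by $c$, multiplies $J_{21}$ by $c^{-1}$, and fixes $M_1$. Hence $R^\times\cong G$.
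\end{proof}

\section{Diagrams from equations}\label{sec:equations}

In this section we show that splittings can encode any system of equations. We first put the system in a convenient form.

\begin{prop}\label{normalform}
From a finite system $X$ of polynomial equations over $\Z$, one can compute in polynomial time integral linear forms $a_j,b_j,c_j$ $(1\leq j\leq r)$ in unknowns $t=(t_0,\dots,t_m)$ such that each of $t_1,\dots,t_m$ occurs among the $a_j$ and the system
\[Y:\qquad t_0=1,\qquad a_j(t)b_j(t)=c_j(t)\quad(1\leq j\leq r)\]
has the following properties.
\begin{enumerate}
\item For $k=\Z$ or $\F_p$, the system $Y$ has a solution in $k$ if and only if $X$ does.
\item If $Y$ has a solution in $\Z[1/2]$, then $X$ has a solution in $\Z$.
\end{enumerate}
\end{prop}

\begin{proof}
For each unknown $\tau$ of $X$, adjoin three new unknowns and the equation
\[\alpha^2+\beta^2+\gamma^2=7\tau^2+2.\]
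If $\tau\in\Z$, the right side is positive and congruent to $1$, $2$ or $6$ modulo $8$, so it is a sum of three squares by Legendre's theorem. By reduction modulo $p$, the equation is also solvable for every $\tau\in\F_p$. On the other hand, every solution in $\Z[1/2]$ is integral. If not, multiplying the four unknowns by their least common denominator would give four integers, not all even, whose squares have sum divisible by $8$. This is impossible.

Next, evaluate the polynomials of the enlarged system one multiplication at a time, and introduce a new unknown for each product. Every equation then has the form $ab=c$ with $a,b,c$ of degree at most one; a linear equation is written $0\cdot0=c$. Adjoin the trivial equations $t_i\cdot0=0$, and multiply all constant terms by $t_0$.
\end{proof}

\begin{prop}\label{encode}
From $Y$ one can compute in polynomial time a rigid diagram such that, for each $k$, the following are equivalent: $Y$ has a solution in $k$; the diagram has a splitting over $k$; the diagram has a weak splitting over $k$. The graph and the ranks of $L$ and of the labels depend only on $m$ and $r$.
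\end{prop}

\begin{proof}
Let $n=3r+2$, and consider the block diagonal $n\times n$ matrix
\[B(t)=\diag\bigl(0,\,t_0,\,B_1(t),\dots,B_r(t)\bigr),\qquad
B_j(t)=\begin{pmatrix}0&a_j(t)&c_j(t)\\0&t_0&b_j(t)\\0&0&0\end{pmatrix}.\]
When $t_0=1$, the matrix $B(t)$ is idempotent if and only if $t$ is a solution of $Y$. Let $L_0=\Mat_n(\Z)$, with identity matrix $\mathbf 1$, and let
\[\Lambda=\{\delta\mathbf 1+B(t)\mid \delta\in\Z,\ t\in\Z^{m+1}\}.\]
Each of $\delta,t_0,\dots,t_m$ is an entry of $\delta\mathbf 1+B(t)$ or a difference of two entries. So $\Lambda$ is a direct summand of $L_0$ of rank $m+2$. For $1\leq j\leq n$, let $K_j\subseteq L_0$ consist of the matrices supported in column $j$, and let $K_0$ consist of the matrices whose columns are all equal. Let $f_1$ and $f_2$ be the first two diagonal matrix units. We start with the following diagram, which satisfies (R1).

\begin{center}
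\begin{tabular}{|l|l||l|l|}
\hline
vertices & label & edges & label\\ \hline
$o,\ o',\ o''$ & $L_0$ & $oo',\ oo''$ & $L_0$\\ \hline
$\kappa_j$ $(0\leq j\leq n)$ & $K_j$ & $o\kappa_j$ & $K_j$\\ \hline
$\lambda,\ \lambda'$ & $\Lambda$ & $o\lambda$ & $\Z\mathbf 1$\\
 & & $\lambda\lambda'$ & $\Lambda$\\ \hline
$\mu$ & $\Z f_1\oplus\Z f_2$ & $o\mu$ & $\Z f_1$\\
 & & $o'\mu$ & $\Z f_2$\\ \hline
$\mu'$ & $\Z(f_1+f_2)$ & $\mu\mu'$ & $\Z(f_1+f_2)$\\ \hline
\end{tabular}
\end{center}

We enlarge it in two steps. First, let $L=L_0\oplus\bigoplus_v\Z g_v$, with one new basis vector for each vertex $v$ of the table. Add $\Z g_v$ to the label of $v$, and join $v$ to a new vertex $v^*$, giving both $v^*$ and $vv^*$ the label $\Z g_v$. Second, for each matrix unit $f\in L_0$, add a new connected component consisting of two vertices and an edge, all labeled $\Z f$. The resulting diagram satisfies (R1) and (R2). The coefficient of $g_v$, as a function on $P_{v^*}$ and on $P_v$, verifies (R3) at $v$ and at $v^*$, and (R3) is clear on the new components. So the diagram is rigid.

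Suppose that $t$ is a solution of $Y$ in $k$, and let $E=B(t)$. Let $\pi_o$ be left multiplication by $E$, and let $\pi_{o'}$, $\pi_{o''}$ and the $\pi_{\kappa_j}$ be left multiplication by $\mathbf 1-E$. Put
\[\pi_\lambda(A)=A_{11}(\mathbf 1-E),\qquad\pi_{\lambda'}=1-\pi_\lambda,\qquad\pi_\mu=1,\qquad\pi_{\mu'}=0.\]
Since $E^2=E$, $Ef_1=0$ and $Ef_2=f_2$, these maps form a splitting of the diagram in the table. Extend it by setting $\pi_v(g_v)=0$ and $\pi_{v^*}=1$, and by using $0$ and $1$ at the two vertices of each new component.

Every splitting is a weak splitting, so it remains to derive a solution from a weak splitting $(\pi_v)$. If $vw$ is an edge of the table and $q\in Q_{vw}(k)$, then $\pi_v(q)=q-\pi_w(q)$ lies in $P_v(k)\cap P_w(k)$. It therefore involves neither $g_v$ nor $g_w$, and it lies in the $k$-span of the original label of $w$. The edges $oo'$ and $oo''$ now show that $\pi_o$ restricts to an idempotent endomorphism of $\Mat_n(k)$. The edges $o\kappa_j$ show that this endomorphism preserves each $K_j(k)$. It thus acts on each column by a matrix, and the case $j=0$ shows that these matrices coincide. So $\pi_o$ acts on $\Mat_n(k)$ as left multiplication by an idempotent matrix $E$.

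The edge $o\lambda$ gives $E=\pi_o(\mathbf 1)\in\Lambda(k)$, say $E=\delta\mathbf 1+B(t)$. Then $\delta^2=\delta$, so $\delta$ is $0$ or $1$. From the edges $o\mu$, $o'\mu$ and $oo'$ we obtain
\[\pi_\mu(f_1)=f_1-Ef_1=(1-\delta)f_1,\qquad\pi_\mu(f_2)=f_2-\pi_{o'}(f_2)=Ef_2=(\delta+t_0)f_2.\]
The edge $\mu\mu'$ shows that $\pi_\mu(f_1+f_2)$ is a multiple of $f_1+f_2$, whence $t_0=1-2\delta$. If $\delta=0$, then $B(t)=E$ is idempotent and $t$ solves $Y$. If $\delta=1$, then $B(-t)=\mathbf 1-E$ is idempotent and $-t$ solves $Y$.
\end{proof}

\section{Nilpotent rings}\label{sec:nilpotent}

We now work toward a converse to Proposition \ref{construct}. Fix a rigid diagram, and suppose that $N=N(k)$ has been identified with $1+J$ for some nilpotent ring $J$. Nothing is assumed about the additive group of $J$. We first show that the group determines the powers of $J$.

\begin{prop}\label{powers}
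We have $1+J^2=M_1\oplus M_2$, $1+J^3=M_2$ and $J^4=0$.
\end{prop}

\begin{proof}
Let $K=1+J^2$, a normal subgroup containing $N'$. Suppose that $g\in N$ is a noncentral element with centralizer $C$, and that $\chi\colon N\to k$ is a homomorphism with $\ker\chi\subseteq CN'$. We claim that $\chi(K)=0$.

We have $C=1+S$, where $S$ is the subring of elements of $J$ that commute with $g$. By Proposition \ref{nilfacts} (\ref{n-gr}),
\[J/(S+J^2)\cong N/CK,\]
and this group is a quotient of $\chi(N)/\chi(K)$. Assume that $\chi(K)\neq0$. If $k=\F_p$, the group is trivial, so $S=J$ by Proposition \ref{nilfacts} (\ref{n-gen}). If $k\subseteq\Q$, it is a torsion group, and the same proposition gives $S\otimes\Q=J\otimes\Q$. In the latter case $J$ is torsion-free, because $N$ is. So in both cases $g$ commutes with all of $J$. This contradiction proves the claim.

Given a vertex $v$, condition (R3) provides an element $g\in\Hom(P_w,k)\subseteq M_1$ with $d_vg\neq0$ and $d_zg=0$ for all $z\neq v$. The claim applies to $g$ and to the $v$th coordinate of the projection $N\to k^V$. Hence $K\subseteq M$. Next, suppose that $P_v=\Z f$ has rank one. Take $g=\xi_v$, and let $\chi$ evaluate the $M_0$-component at $f$. The kernel of $\chi$ is generated by $N'$, by $k^V$, and by the elements $y\in M_0$ with $d_vy=0$, so the claim applies again. By (R2), every element of $K$ has zero $M_0$-component. Thus $K=N'=M_1\oplus M_2$.

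Since $M$ is abelian and contains $1+J^2$, each $m\in M$, viewed as a unit of $\Z\oplus J$, commutes with $J^2$. For $a\in J^2$ and $b\in J$ we get
\[a[b,m]=[ab,m]-[a,m]b=0.\]
So $M$ becomes central in $1+J/A$, where $A$ is the two-sided ideal $\{c\in J\mid J^2c=0\}$. Therefore $1+J^2=(N,M)\subseteq1+A$, which says that $J^4=0$. Finally, $1+J^3$ is now central and contains $(N,N')$, so it equals $M_2$ by Proposition \ref{groupfacts} (\ref{g-series}).
\end{proof}

Although $J$ has no nonzero idempotents, its associative law produces an idempotent endomorphism of $M_1$.

\begin{prop}\label{necessity}
If the group $N(k)$ of a rigid diagram is an adjoint group, then the diagram has a weak splitting over $k$.
\end{prop}

\begin{proof}
By Propositions \ref{powers} and \ref{nilfacts} (\ref{n-gr}), the associated graded ring of $J$ is
\[J/J^2\oplus J^2/J^3\oplus J^3=(k^V\oplus M_0)\oplus M_1\oplus M_2,\]
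and in this ring $[\xi_v,\xi_w]=0$ and $[\xi_v,m]=d_vm$ for $m\in M$. All products below are taken in the graded ring. By Proposition \ref{groupfacts} (\ref{g-ker}), an element of $M_1$ is determined by its images under the $d_w$. In particular $\xi_v\xi_w=0$, since this element of $M_1$ commutes with every $\xi_z$. For $y\in M_0$ it follows that
\begin{equation}\label{triple}
d_w(\xi_vy)=-\xi_vy\xi_w=-(d_vy)\xi_w.
\end{equation}

Any $u\in M_1$ can be written as $\sum_vd_vy_v$ with $y_v\in M_0$. Put $\eps u=\sum_v\xi_vy_v\in M_1$. By (\ref{triple}),
\[d_w\eps u=-u\xi_w\qquad\text{for all $w\in V$.}\]
So $\eps u$ depends only on $u$, and $\eps$ is an endomorphism of $M_1$. Since $\xi_w(\eps u)=0$, we have
\[d_w\eps^2u=-(\eps u)\xi_w=[\xi_w,\eps u]=d_w\eps u\]
for all $w$, and hence $\eps^2=\eps$. Moreover,
\[d_vd_wy=[\xi_v,[\xi_w,y]]=-\xi_vy\xi_w-\xi_wy\xi_v=d_w\eps d_vy+d_v\eps d_wy,\]
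so $\eps$ satisfies (\ref{key}).

Let $\pi$ be the transpose of $\eps$. It is an idempotent endomorphism of $\bigoplus_vP_v(k)$, with components $\pi_{zv}\colon P_v(k)\to P_z(k)$. We show that the maps $\pi_v=\pi_{vv}$ form a weak splitting. Fix an edge $vw$ and an element $q\in Q_{vw}(k)$. For any vertex $z$ and any $y\in M_0$,
\[(d_w\eps d_zy)_{vw}(q)=(\eps d_zy)_v(q)=y(\pi_{zv}q).\]
Evaluating the $vw$-component of (\ref{key}) at $q$ therefore gives $y(\pi_vq)+y(\pi_wq)=y(q)$ for all $y$, which is (\ref{edge}). If $z\notin\{v,w\}$, then $d_w\eps d_zy=d_z(1-\eps)d_wy$ has zero $vw$-component, so $\pi_{zv}q=0$.

If $q$ also lies in $Q_{vw'}(k)$ for a neighbor $w'\neq w$, we conclude that $\pi_{zv}q=0$ for every $z\neq v$. Then $\pi$ sends the element $q$ of the summand $P_v(k)$ to the element $\pi_vq$ of the same summand, and $\pi^2=\pi$ gives $\pi_v^2q=\pi_vq$.
\end{proof}

\section{Rings of arbitrary characteristic}\label{sec:general}

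It remains to extract a nilpotent ring from any ring that realizes $G(k)$. Fix a rigid diagram, let $k=\Z$ or $\F_p$, and suppose that $G=G(k)$ is realizable. Choose $R$ and $I$ as in Proposition \ref{noetherian}, and write $\overline R=R/I$.

Let $\fp$ be a minimal prime ideal of $R$, and let $S=R/\fp$. Units of $S$ need not lift to $R$, so we work inside an ideal that $S$ shares with $\overline R$. Let $\fa$ be the image in $\overline R$ of the intersection of the other minimal primes, with $\fa=\overline R$ if there are none. Then $\fa$ maps isomorphically onto a nonzero ideal of $S$, with which we identify it. We treat the two possibilities for the characteristic of $S$ separately.

\begin{prop}\label{charpos}
If $S$ has positive characteristic, then $S$ is a domain.
\end{prop}

\begin{proof}
Suppose that $bc=0$ for nonzero $b,c\in S$. Since $S$ is prime, there is a nonzero element $a\in c\fa b$, and $a^2=0$. The additive group $aSa\subseteq\fa$ is isomorphic to the subgroup $1+aSa$ of the polycyclic group $\overline R^\times$. It is therefore finitely generated, and hence finite. Since $S$ is Noetherian, the ideal $SaS$ is generated as a right ideal by finitely many elements $r_ia$, and as a left ideal by finitely many elements $ar_j'$. Consider the additive map
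\[r\longmapsto(ar_j'\,r\,r_ia)_{i,j}\]
from $S$ to a finite power of $aSa$. An element $r$ of its kernel satisfies $(SaS)r(SaS)=0$, so $r=0$. Thus $S$ is a finite prime ring that is not a domain, and $S\cong\Mat_n(\F_q)$ with $n\geq2$. It follows that $\fa=S$ is a direct factor of $\overline R$, so $\GL_n(\F_q)$ is a quotient of $G$. Its derived subgroup is then nilpotent, which forces $n=q=2$. In particular, $G$ is not a $2$-group. So $k\neq\F_2$, and $N$ has no elements of order $2$.

We next show that $\Mat_2(\F_2)$ is a direct factor of $R$ itself. Let $T$ be the ideal of all elements of $I$ whose additive order is a power of $2$. Then $1+T$ is a normal $2$-subgroup of $G$. It meets $N$ trivially, so it centralizes $N$, and by Proposition \ref{groupfacts} (\ref{g-cent}) it lies in $F$. Since $R$ is generated by $G$, the ideal $T$ is central in $R$. For $t\in T$ and $r,r'\in R$ we get $t[r,r']=[tr,r']=0$, so the annihilator $A$ of $T$ contains all commutators.

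Lift the identity of $\fa$ to an idempotent $e\in R$. The ring $\Mat_2(\F_2)$ is generated as an ideal by commutators, so $e\in A+I$. Since $I$ is nilpotent, $e\in A$. Also $2e\in I$, so $e$ is killed by a power of $2$, and $eI$ and $Ie$ lie in $T$. Hence $eI=Ie=0$. As $e$ is central modulo $I$, this gives $eR(1-e)=(1-e)Re=0$. So $e$ is central and $eR\cong\Mat_2(\F_2)$.

Consequently $\GL_2(\F_2)\cong\dih_6$ is a direct factor of $G$. The projection of $N$ to this factor is a nilpotent normal subgroup, so it lies in the rotation subgroup $\cyc_3$. It follows that $\cyc_3$ commutes with $N$ and that $N'$ projects trivially. But $\cyc_3\leq G'\leq N$, so $\cyc_3\leq Z(N)\leq N'$, a contradiction.
\end{proof}

\begin{prop}\label{charzero}
If $S$ has characteristic zero and $s\in S$ satisfies $s^2=1$, then $s=\pm1$.
\end{prop}

\begin{proof}
Suppose that $s\neq\pm1$. Since $S$ is prime, its additive group is torsion-free, and there is a nonzero element $a\in(1+s)\fa(1-s)$. Take any $r\in\fa$ and put $b=(1-s)r(1+s)$. Then $a,b\in\fa$ and $a^2=b^2=0$.

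Let $h$ be the index of $N$ in $G$. For each integer $t$, the elements $\alpha=1+tha$ and $\beta=1+thb$ are $h$th powers in $\overline R^\times$, so they lie in the image of $N$. Since $N$ has class $3$,
\[(((\alpha,\beta),\alpha),\beta)=1.\]
The inverses of $\alpha$ and $\beta$ are $1-tha$ and $1-thb$, so the image of the left side in $S$ is a polynomial in $t$. By Proposition \ref{nilfacts} (\ref{n-gr}), applied to the ring $tS[t]/t^5S[t]$, its coefficient of $t^4$ is
\[h^4[[[a,b],a],b]=2h^4(abab-baba).\]
As $S$ is torsion-free, we obtain $abab=baba$, and therefore $ababa=0$. Now $a(1-s)=(1+s)a=2a$, so $ababa=16\,arara$, and $(ar)^3=0$. Thus $a\fa$ is a nil right ideal of $S$. It is nilpotent by Levitzki's theorem, and hence zero. This is impossible in a prime ring, since $a$ and $\fa$ are nonzero.
\end{proof}

The following proposition completes the proof of Theorem \ref{main}.

\begin{prop}\label{reduction}
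Consider the groups of a rigid diagram. If $G(\F_p)$ is realizable, then $N(\F_p)$ is an adjoint group. If $G(\Z)$ is realizable, then $N(\Z[1/2])$ is an adjoint group.
\end{prop}

\begin{proof}
By Propositions \ref{charpos} and \ref{charzero}, every element of order $2$ in $G$ is congruent to $\pm1$ modulo each minimal prime of $R$. By Proposition \ref{groupfacts} (\ref{g-inv}), the same holds for every element of $N$. Hence $1+I$ contains $N'$ and the square of every element of $N$.

If $k=\F_2$, then $G=N$, and the unit $-1$ lies in $Z(N)\leq N'$. So $-1\equiv1$ modulo $I$, and $N=1+I$.

If $k=\F_p$ with $p$ odd, then every element of $N$ is a square, so $N\leq1+I$. The ring $I$ is finite and is the direct product of its primary components. Since $N$ is the Sylow $p$-subgroup of $G$, we have $N=1+J$, where $J$ is the $p$-primary component of $I$.

Finally, let $k=\Z$. An element of $G$ outside $F\times N$ acts on $N/M=\Z^V$ as $-1$, so none of its iterated commutators with the square of $\xi_v$ is trivial. Since $1+I$ is nilpotent, it follows that $1+I\leq F\times N$. The kernel of the projection $1+I\to N$ is the torsion subgroup of $1+I$, because $F$ is finite and $N$ is torsion-free. Let $J$ be the quotient of $I$ by its additive torsion subgroup. By Proposition \ref{nilfacts} (\ref{n-tors}), the group $1+J$ is isomorphic to a subgroup $H$ of $N(\Z)$ that contains all squares. By Proposition \ref{groupfacts} (\ref{g-hull}), $N(\Z[1/2])$ is a $2$-hull of $H$. Proposition \ref{hull} now gives $N(\Z[1/2])\cong1+J[1/2]$.
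\end{proof}

\end{document}
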